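\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ccM}{\mathscr{M}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\CGN}{C_{\mathrm{GN}}}
\newcommand{\dd}{\,\mathrm{d}}
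\newcommand{\norm}[1]{\|#1\|}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The bottom of the spectrum of the Landau Hamiltonian with white noise
potential: a short proof by Gaussian isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of Hsu \cite{Hsu25}: the
construction of the operator $(i\nabla+\bA)^2+\xi$ on a planar box, where $\xi$
is a Gaussian white noise, and the almost sure asymptotics
$\lambda_n^L\sim-\CGN\log L$ of its eigenvalues on a box of side $L$.

The sharp constant comes from applying Borell's inequality and the
Cameron--Martin formula to a single event of probability at least one half. No
large deviation principle and no rescaling of the noise are involved. The vector
potential needs no H\"older regularity and may depend on the noise.

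\medskip
\noindent\textbf{MSC2020 subject classifications}: Primary 35J10, 60H25;
Secondary 60G15, 47A10.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns the magnetic Schr\"odinger operator
\begin{equation}\label{eq:H}
H=(i\nabla+\bA)^2+\xi
\end{equation}
on a bounded box of $\R^2$ with zero Dirichlet boundary condition. The magnetic
potential $\bA$ is a real vector field. The electric potential $\xi$ is white
noise, the centred Gaussian random distribution with
$\E[\xi(\varphi)^2]=\norm{\varphi}_{L^2}^2$. For a uniform magnetic field,
\eqref{eq:H} is a Landau Hamiltonian with impurities, and for $\bA=0$ it is the
continuous Anderson Hamiltonian. In either case the noise is so rough that an
infinite constant must be added to \eqref{eq:H} to obtain an operator.

For $\bA=0$, this renormalisation was first carried out with paracontrolled
distributions \cite{AC15,GUZ20,CvZ21} and regularity structures \cite{Lab19}.
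Matsuda and van Zuijlen \cite{MvZ22} and Mouzard and Ouhabaz \cite{MO23} then
obtained the operator from its quadratic form, using the exponential
transformation of Hairer and Labb\'e \cite{HL15}. The asymptotics of the
eigenvalues on large boxes are due to Chouk and van Zuijlen \cite{CvZ21} in
dimension two, and to Hsu and Labb\'e \cite{HL23} in dimension three. Hsu
\cite{Hsu25} recently treated the magnetic operator \eqref{eq:H}, which he
constructed from a parabolic equation. All three proofs of the asymptotics
rescale the problem to one with small noise, apply large deviations for the
enhanced noise, and rely on an analysis of the resulting rate function.

Our purpose is to prove both main theorems of \cite{Hsu25} by a more direct
route. Fix a real radial function $\rho\in C_c^\infty(\R^2)$ of integral one, and
put $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$ and $\xi^{(\eps)}=\rho_\eps*\xi$. Let
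$C^{(\eps)}$ be the constant used in \cite{Hsu25}, which is recalled in
\eqref{eq:model}. On a box $B$, the operator
\[
H_\eps=(i\nabla+\bA)^2+\xi^{(\eps)}+C^{(\eps)}
\]
is defined by its quadratic form on $\cH^1_0(B)$.

\begin{theorem}\label{thm1}
Let $\bA:\R^2\to\R^2$ be measurable and locally bounded, and let $B$ be a bounded
open box. As $\eps\to0$, $H_\eps$ converges in probability, in the
norm-resolvent sense, to a random self-adjoint operator $H$ on
$L^2(B;\mathbb C)$. Almost surely, $H$ satisfies the zero Dirichlet boundary
condition, is bounded below and has compact resolvent. Its spectrum therefore
consists of eigenvalues $\lambda_1^B\le\lambda_2^B\le\cdots$ tending to infinity.
\end{theorem}

\begin{remark}
The boundary condition means that the form domain of $H$ is
$e^{-\rh}\cH^1_0(B)$, where $\rh$ is a continuous random function on $\R^2$. The
operators are defined on one event of full probability, for all $B$ and all $\bA$
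at once. For the H\"older continuous $\bA$ of \cite{Hsu25}, they are the
operators constructed there, being limits of the same $H_\eps$.
\end{remark}

For the second theorem, write $B_{z,L}=z+(-L/2,L/2)^2$ and
$\lambda_n^L=\lambda_n^{B_{0,L}}$. Let
\begin{equation}\label{eq:GN}
\CGN=\sup_{v\in\cH^1(\R^2)\setminus\{0\}}
\frac{\norm{v}_{L^4}^4}{\norm{\nabla v}_{L^2}^2\norm{v}_{L^2}^2},
\end{equation}
which is finite by the Gagliardo--Nirenberg inequality. The supremum is the same
over real and over complex functions. We only need to control $\bA$ at distances
of order $(\log L)^{-1/2}$.

\begin{assumption}\label{ass:A}
The field $\bA$ is measurable and locally bounded, and as $L\to\infty$,
\[
\omega_\bA(L):=\sup\big\{|\bA(x)-\bA(y)|:\ x,y\in B_{0,L},\
|x-y|\le(\log L)^{-1/2}\big\}=o\big(\sqrt{\log L}\big).
\]
\end{assumption}

\begin{theorem}\label{thm2}
There is an event of probability one on which, for every $\bA$ satisfying
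Assumption~\ref{ass:A} and every $n\ge1$,
\[
\lambda_n^L\sim-\CGN\log L\qquad\text{as }L\to\infty.
\]
\end{theorem}

The event does not depend on $\bA$. The theorem thus applies to any random field
that satisfies Assumption~\ref{ass:A} almost surely, whether or not it is
independent of $\xi$.

\begin{example}[The potentials of \cite{Hsu25}]
The hypothesis of \cite{Hsu25} is that $\bA$ is independent of $\xi$ and that,
almost surely, for some $C$ and all large $L$,
\[
|\bA(x)-\bA(y)|\le C(\log(1+L))^\gamma|x-y|^\alpha,\qquad x,y\in B_{0,L},
\]
where $\alpha>\frac12$ and $0\le\gamma<\frac{1+\alpha}2$. This gives
$\omega_\bA(L)=O((\log L)^{\gamma-\alpha/2})$ with
$\gamma-\frac\alpha2<\frac12$, so Assumption~\ref{ass:A} holds. The uniform
field $\bA(x)=\frac12(-x_2,x_1)$ is a special case.
\end{example}

Here is the idea of the proof. The operator is a continuous function of a pair
$Q=(\rh,\rZ)$ built from the noise. Choose $M$ so that the event $E$ on which $Q$
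has norm at most $M$ on the unit box has probability at least $\frac12$. On $E$,
the weight $e^{-2\rh}$ is nearly constant on a small box of deterministic size.
The quadratic form of the Anderson Hamiltonian on that box is then close to the
form of $-\Delta$, up to a bounded term. Now add to the noise a function $f$ with
$\norm{f}_{L^2}\le t$. For normalised $v$,
\[
\norm{\nabla v}_{L^2}^2+\int f|v|^2
\ \ge\ \norm{\nabla v}_{L^2}^2-t\sqrt{\CGN}\,\norm{\nabla v}_{L^2}
\ \ge\ -\tfrac14\CGN t^2,
\]
and an explicit $f=f_t$ nearly attains this bound. By Borell's inequality, the
translates of $E$ by all such $f$ cover everything but a set of probability
$e^{-t^2/2}$. By the Cameron--Martin formula, the single translate $E+f_t$ has
probability at least $e^{-t^2/2-O(t)}$. An eigenvalue near $-\frac14\CGN t^2$
therefore has probability roughly $e^{-t^2/2}$. There are about $L^2$ small boxes
in $B_{0,L}$, which leads to $t^2=4\log L$ and to Theorem~\ref{thm2}.

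This replaces the scaling identities, the large deviation principle for Wiener
chaos, the exponential equivalence and the study of the rate function on which
\cite{Hsu25} relies. The only information needed about the size of $Q$ is that it
is finite. Since the Anderson case is proved along the way, the argument also
shortens the proof of the asymptotics in \cite{CvZ21}.

Several ingredients are borrowed. The construction is the magnetic version of the
form method of \cite{MvZ22,MO23}. Our choice of spaces only lightens it, so that
it needs neither Besov product estimates nor higher moments of the Wick square.
The reduction to small boxes followed by the Borel--Cantelli lemma is taken from
\cite{CvZ21,HL23}, where it rests on the localisation argument of \cite{GK00}. The
optimisation displayed above also appears in \cite{CvZ21,HL23}, in the evaluation
of the rate function. Removing $\bA$ by the diamagnetic inequality and a local
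change of gauge is an idea of \cite{Hsu25}, although we get a simpler error term.
Chen \cite{Che14} used Gaussian concentration for principal eigenvalues when no
renormalisation is needed. Finally, combining Borell's inequality with a pathwise
bound on translates is the principle behind the generalised Fernique theorem of
Friz and Oberhauser \cite{FO10}, and isoperimetry also underlies the large
deviations of Wiener chaos \cite{Led96}. The step that we have not found elsewhere
is to apply this principle directly to the renormalised eigenvalue, on a box so
small that the sharp constant survives.

Section~\ref{sec:construction} proves Theorem~\ref{thm1}. In
Section~\ref{sec:asymptotics} we deduce Theorem~\ref{thm2} from a tail bound,
collect some deterministic and Gaussian estimates, and then prove the tail bound.
Section~\ref{sec:outlook} comments on the scope of the method.

\subsubsection*{Notations}
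\begin{itemize}
\item A box is a bounded open rectangle with sides parallel to the axes. We write
$\norm{\cdot}_p$ for the $L^p$ norm, $\br{k}=(1+|k|^2)^{1/2}$,
$\hat g(k)=\int e^{-ik\cdot x}g(x)\dd x$ and
$\osc_B\bA=\sup_{x,y\in B}|\bA(x)-\bA(y)|$.
\item $\cC^\alpha$ and $\cH^s$ are the H\"older spaces and the $L^2$-based Sobolev
spaces. Elements of $\cH_0^1(B)$ are complex-valued and are extended by zero to
$\R^2$.
\item $\ccM$ is the closure of the pairs of smooth real functions in
$\cC^{1/2}_\loc(\R^2)\times\cH^{-1/4}_\loc(\R^2)$. It is a separable Fr\'echet
space with seminorms
\[
\norm{q}_B=\norm{h}_{\cC^{1/2}(B)}+\norm{\chi_B\zeta}_{\cH^{-1/4}(\R^2)},
\qquad q=(h,\zeta),
\]
where $\chi_B\in C_c^\infty(\R^2)$ is a fixed cutoff equal to $1$ near $\bar B$.
If $g\in\cH^{1/4}(\R^2)$ vanishes outside $B$, the pairing
$\br{\zeta,g}:=\br{\chi_B\zeta,g}$ does not depend on the cutoff.
\item We realise $\xi$ as the identity map on $(\Omega,\Prob)$, where $\Omega$ is
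a separable Hilbert space of tempered distributions, such as a weighted Sobolev
space of negative order. The Cameron--Martin space is $L^2(\R^2;\R)$.
\end{itemize}

\section{Construction of $H$ by its quadratic form}\label{sec:construction}

We begin with an identity. Let $h$ be smooth and real, let $v\in\cH_0^1(B)$, and
put $u=e^{-h}v$. Then $e^{-h}(i\nabla+\bA)v=(i\nabla+\bA)u+iu\nabla h$. Since
$\bA$ is real,
\[
e^{-2h}|(i\nabla+\bA)v|^2
=|(i\nabla+\bA)u|^2+|\nabla h|^2|u|^2+\nabla h\cdot\nabla|u|^2 .
\]
For smooth $\zeta$, an integration by parts gives
\begin{equation}\label{eq:transform}
\int|(i\nabla+\bA)u|^2+\int\big(|\nabla h|^2-\Delta h+\zeta\big)|u|^2
=\cE_{\bA,q}(v),
\end{equation}
where $q=(h,\zeta)$ and
\begin{equation}\label{eq:form}
\cE_{\bA,q}(v):=\int e^{-2h}|(i\nabla+\bA)v|^2+\br{\zeta,e^{-2h}|v|^2}.
\end{equation}
No derivative of $h$ or of $\bA$ occurs in \eqref{eq:form}. We show that this
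expression defines an operator for every $q\in\ccM$, and then choose $q$ in terms
of the noise.

\subsection{The deterministic operator}

Fix a box $B$ and a bounded measurable field $\bA:B\to\R^2$.

\begin{lemma}\label{lem:product}
For $w\in\cC^{1/2}(B)$ and $v\in\cH^1_0(B)$,
\begin{equation}\label{eq:product}
\big\|w|v|^2\big\|_{\cH^{1/4}(\R^2)}
\lesssim\norm{w}_{\cC^{1/2}(B)}\norm{v}_2^{1/2}\norm{v}_{\cH^1}^{3/2}.
\end{equation}
Consequently, for all $M,\delta>0$ there is $K=K(B,M,\delta)$ such that, whenever
$\norm{q}_B\le M$,
\begin{equation}\label{eq:small}
|\br{\zeta,e^{-2h}|v|^2}|\le\delta\norm{\nabla v}_2^2+K\norm{v}_2^2,
\qquad v\in\cH_0^1(B).
\end{equation}
\end{lemma}

\begin{proof}
Extend $w$ to $\R^2$, with the same norm, by composing it with the nearest-point
projection onto $\bar B$. Write $\tau_yv=v(\cdot+y)$. Since
$\norm{\tau_yv-v}_2\le|y|\norm{\nabla v}_2$, \eqref{eq:GN} gives
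\[
\norm{v}_4\lesssim\norm{v}_2^{1/2}\norm{\nabla v}_2^{1/2},\qquad
\norm{\tau_yv-v}_4\lesssim|y|^{1/2}\norm{\nabla v}_2 .
\]
By H\"older's inequality, $g=w|v|^2$ therefore satisfies
\[
\norm{g}_2+\sup_{y\ne0}|y|^{-1/2}\norm{\tau_yg-g}_2
\lesssim\norm{w}_{\cC^{1/2}}\norm{v}_4\norm{v}_{\cH^1}.
\]
This proves \eqref{eq:product}, because
$\norm{g}_{\cH^{1/4}}^2\asymp\norm{g}_2^2+
\int_{|y|\le1}\norm{\tau_yg-g}_2^2\,|y|^{-5/2}\dd y$ and $|y|^{-3/2}$ is
integrable near $0$. For \eqref{eq:small}, take $w=e^{-2h}$ and use Young's
inequality.
\end{proof}

\begin{proposition}\label{prop:operator}
For every $q=(h,\zeta)\in\ccM$, the form $u\mapsto\cE_{\bA,q}(e^hu)$ with domain
$e^{-h}\cH_0^1(B)$ is the quadratic form of a self-adjoint operator $H^B(\bA,q)$
on $L^2(B)$. It has the following properties.
\begin{enumerate}
\item It is bounded below and has compact resolvent. Its eigenvalues are
\begin{equation}\label{eq:minmax}
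\lambda_n^B(\bA,q)=\min_{\substack{W\subset\cH^1_0(B)\\ \dim W=n}}\
\max_{v\in W\setminus\{0\}}\frac{\cE_{\bA,q}(v)}{\norm{e^{-h}v}_2^2}.
\end{equation}
\item The map $q\mapsto H^B(\bA,q)$ is continuous in the norm-resolvent sense,
and each $\lambda_n^B(\bA,q)$ is continuous in $q$.
\item If $q$ is smooth, then
$H^B(\bA,q)=(i\nabla+\bA)^2+|\nabla h|^2-\Delta h+\zeta$ with zero Dirichlet
boundary condition.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $M$ and consider $q$ with $\norm{q}_B<M$. Combine
\[
\tfrac12|\nabla v|^2-|\bA|^2|v|^2\le|(i\nabla+\bA)v|^2
\le2|\nabla v|^2+2|\bA|^2|v|^2
\]
with \eqref{eq:small} for $\delta=\frac14e^{-2M}$. This gives $a,c>0$, depending
only on $B$, $M$ and $\sup_B|\bA|$, such that
\begin{equation}\label{eq:coercive}
c^{-1}\norm{v}_{\cH^1}^2\le\cE_{\bA,q}(v)+a\norm{e^{-h}v}_2^2
\le c\norm{v}_{\cH^1}^2,\qquad v\in\cH_0^1(B).
\end{equation}
Multiplication by $e^{-h}$ is an isomorphism of $L^2(B)$. The Hermitian form in
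the statement is therefore densely defined, bounded below and closed, and it
defines a self-adjoint operator \cite[Theorem VIII.15]{RS80}.

Let $T_q:\cH_0^1(B)\to\cH^{-1}(B)$ be the operator associated with the middle
expression in \eqref{eq:coercive}. By the Lax--Milgram lemma it is invertible,
with $\norm{T_q^{-1}}\le c$. For $u=e^{-h}v$ and $g\in L^2(B)$, the weak
formulation of $(H^B(\bA,q)+a)u=g$ is $T_qv=e^{-h}g$. Hence
\begin{equation}\label{eq:resolvent}
(H^B(\bA,q)+a)^{-1}=e^{-h}\,T_q^{-1}\,e^{-h}.
\end{equation}
This operator is compact because $\cH_0^1(B)$ embeds compactly in $L^2(B)$.
Formula \eqref{eq:minmax} is then the min-max principle.

The map $h\mapsto e^{-2h}$ is continuous on the Banach algebra $\cC^{1/2}(B)$. By
\eqref{eq:product} and polarisation, $q\mapsto T_q$ is thus continuous in
operator norm. The same is then true of \eqref{eq:resolvent}. The $n$-th largest
eigenvalue of a positive compact operator is $1$-Lipschitz in operator norm, and
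$M$ is arbitrary, so item~2 follows.

If $h$ is smooth, then $e^{-h}\cH_0^1(B)=\cH_0^1(B)$, and item~3 is
\eqref{eq:transform}.
\end{proof}

\subsection{The random data $Q$}

We use the same fields as \cite{HL15,Hsu25}. Let $G$ be a real, radial, compactly
supported function, smooth away from the origin, with $-\Delta G=\delta_0+F$ for
some $F\in C_c^\infty(\R^2)$. A smooth truncation of $-\frac1{2\pi}\log|x|$ is an
example. Since $G$ is integrable and $|k|^2\hat G=1+\hat F$, we have
$|\hat G(k)|\lesssim\br{k}^{-2}$. Define $Q^{(\eps)}=(\rh^{(\eps)},\rZ^{(\eps)})$
by
\begin{equation}\label{eq:model}
\rh^{(\eps)}=G*\xi^{(\eps)},\qquad
C^{(\eps)}=\E|\nabla\rh^{(\eps)}(0)|^2,\qquad
\rZ^{(\eps)}=C^{(\eps)}-|\nabla\rh^{(\eps)}|^2-F*\xi^{(\eps)}.
\end{equation}
This is a continuous function of $\xi\in\Omega$, and for every $\xi\in\Omega$,
\begin{equation}\label{eq:potential}
|\nabla\rh^{(\eps)}|^2-\Delta\rh^{(\eps)}+\rZ^{(\eps)}=\xi^{(\eps)}+C^{(\eps)}.
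\end{equation}
The next lemma is known in a stronger topology \cite{HL15}. In ours it has a
short proof.

\begin{lemma}\label{lem:Q}
As $\eps\to0$, $Q^{(\eps)}$ converges in probability in $\ccM$. Its limit
$Q=(\rh,\rZ)$ does not depend on $\rho$.
\end{lemma}

\begin{proof}
The Gaussian field $\rh=G*\xi$ satisfies
\[
\E|\rh(x)-\rh(y)|^2\lesssim\int\br{k}^{-4}|e^{ik\cdot(x-y)}-1|^2\dd k
\lesssim|x-y|^{3/2}.
\]
By Kolmogorov's criterion, $\rh\in\cC^{2/3}_\loc$ almost surely. Hence
$\rh^{(\eps)}=\rho_\eps*\rh\to\rh$ in $\cC^{1/2}_\loc$. Also $F*\xi$ is smooth, so
$F*\xi^{(\eps)}\to F*\xi$ locally uniformly.

It remains to treat $W_\eps=|\nabla\rh^{(\eps)}|^2-C^{(\eps)}$. Put
$m_\eps(k,l)=\hat\rho(\eps k)\hat\rho(\eps l)$, which is real. For centred jointly
Gaussian variables, $\mathrm{Cov}(X^2,Y^2)=2\,\mathrm{Cov}(X,Y)^2$. Therefore
\[
\E[W_\eps(x)W_{\eps'}(y)]=\frac2{(2\pi)^4}\iint(k\cdot l)^2\hat G(k)^2\hat G(l)^2
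\,m_\eps m_{\eps'}\,e^{i(k+l)\cdot(x-y)}\dd k\dd l .
\]
For $\chi\in C_c^\infty(\R^2)$, it follows that
\begin{align*}
\E\norm{\chi(W_\eps-W_{\eps'})}_{\cH^{-1/4}}^2
&\lesssim\iiint\frac{|m_\eps-m_{\eps'}|^2}{\br{k}^2\br{l}^2}\,
\frac{|\hat\chi(p-k-l)|^2}{\br{p}^{1/2}}\dd p\dd k\dd l\\
&\lesssim\iint\frac{|m_\eps-m_{\eps'}|^2}{\br{k}^2\br{l}^2\br{k+l}^{1/2}}
\dd k\dd l,
\end{align*}
where we used $\br{k+l}\lesssim\br{p}\br{p-k-l}$. The function
$\br{k}^{-2}\br{l}^{-2}\br{k+l}^{-1/2}$ is integrable by Young's convolution
inequality, since $\br{\cdot}^{-2}\in L^{10/9}$, $\br{\cdot}^{-1/2}\in L^5$ and
$\frac9{10}+\frac9{10}+\frac15=2$. The $m_\eps$ are uniformly bounded and tend to
$1$ pointwise. By dominated convergence, $\chi W_\eps$ is Cauchy in
$L^2(\Omega;\cH^{-1/4})$. The same computation, with $m_{\eps'}$ formed from a
second mollifier, shows that the limit does not depend on $\rho$.
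\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \eqref{eq:potential} and item~3 of Proposition~\ref{prop:operator},
$H_\eps=H^B(\bA,Q^{(\eps)})$. Set $H=H^B(\bA,Q)$. Lemma~\ref{lem:Q} and item~2
give the convergence. The other assertions are part of
Proposition~\ref{prop:operator}.
\end{proof}

From now on we denote the principal eigenvalues without magnetic field by
\[
\Lambda^B=\lambda_1^B(0,Q),\qquad\Lambda^B_\eps=\lambda_1^B(0,Q^{(\eps)}).
\]

\begin{lemma}\label{lem:indep}
The law of $\Lambda^{z+B}$ does not depend on $z\in\R^2$. If $B_1,\dots,B_J$ are
boxes at positive distance from one another, then
$\Lambda^{B_1},\dots,\Lambda^{B_J}$ are independent.
\end{lemma}

\begin{proof}
The variable $\Lambda_\eps^B$ is the principal eigenvalue of
$-\Delta+\xi^{(\eps)}+C^{(\eps)}$ on $B$. The field $\xi^{(\eps)}$ is stationary
with range of dependence $O(\eps)$, so both claims hold for $\Lambda_\eps$ when
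$\eps$ is small. They are preserved in the limit $\Lambda_\eps^B\to\Lambda^B$,
which holds in probability.
\end{proof}

\section{Asymptotics of the eigenvalues}\label{sec:asymptotics}

The probabilistic content of Theorem~\ref{thm2} lies in the following estimate.
It involves only small boxes and no magnetic field, and it is proved in
Section~\ref{sec:tail}.

\begin{theorem}\label{thm:tail}
For every $\eta\in(0,1)$ there are $r,R,t_0>0$ such that, for all $t\ge t_0$,
\begin{align}
\Prob\Big(\Lambda^{B_{0,r}}<-\tfrac{1+\eta}4\,\CGN t^2\Big)
&\le e^{-t^2/2},\label{eq:tail-up}\\
\Prob\Big(\Lambda^{B_{0,R/t}}\le-\tfrac{1-\eta}4\,\CGN t^2\Big)
&\ge\tfrac14e^{-t^2/2-2t}.\label{eq:tail-low}
\end{align}
\end{theorem}

To pass to large boxes we use the deterministic comparisons \eqref{eq:lower} and
\eqref{eq:upper} of Proposition~\ref{prop:boxes} below.

\begin{proof}[Proof of Theorem~\ref{thm2} assuming Theorem~\ref{thm:tail}]
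By \eqref{eq:minmax}, $\lambda_n^L$ is non-increasing in $L$. Since
$\log2^{m+1}\sim\log2^m$, it suffices to let $L$ run through the powers of $2$.
Fix $n\ge1$ and $\eta\in(0,1)$, and take $r$ and $R$ from
Theorem~\ref{thm:tail}.

\smallskip
\emph{Lower bound.} Let $t^2=4(1+\eta)\log L$. There are $O(L^2)$ boxes $B_{z,r}$
with $z\in\frac r2\Z^2$ that meet $B_{0,L}$. By \eqref{eq:tail-up} and
stationarity, the probability that one of them has
$\Lambda^{B_{z,r}}<-(1+\eta)^2\CGN\log L$ is $O(L^{-2\eta})$. This is summable
over the powers of $2$. By the Borel--Cantelli lemma and \eqref{eq:lower}, almost
surely, for all large $L$ and all $\bA$,
\[
\lambda_n^L\ge\lambda_1^L\ge-(1+\eta)^2\CGN\log L-2\pi^2r^{-2}.
\]

\emph{Upper bound.} Let $t^2=4(1-\eta)\log L$, with $L$ so large that
$R/t\le\frac12$. The $(L-1)^2$ boxes $B_{z,R/t}$ with $z\in\Z^2\cap B_{0,L}$ lie
in $B_{0,L}$ and are at positive distance from one another. Call such a box $D$
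\emph{deep} if
\[
\Lambda^D\le-(1-\eta)^2\CGN\log L .
\]
By Lemma~\ref{lem:indep} and \eqref{eq:tail-low}, for large $L$ the boxes are deep
independently, each with probability at least
$\frac14L^{2\eta-2}e^{-2t}\ge L^{\eta-2}$. Divide them into $n$ groups of at least
$L^2/(2n)$ boxes. The probability that some group has no deep box is at most
$n\exp(-L^\eta/(2n))$, which is summable. So, almost surely, there are $n$ deep
boxes for all large $L$.

Each of these boxes has diameter at most $N(\log L)^{-1/2}$, where
$N=\lceil R/\sqrt{1-\eta}\,\rceil$. Cutting a segment into $N$ equal parts shows
that the oscillation of $\bA$ on such a box is at most $N\omega_\bA(L)$. By
\eqref{eq:upper},
\[
\lambda_n^L\le-(1-\eta)^2\CGN\log L+N^2\omega_\bA(L)^2 .
\]
The last term is $o(\log L)$ under Assumption~\ref{ass:A}.

The two almost sure events just used do not involve $\bA$. Intersecting them over
all $n$ and all rational $\eta\in(0,1)$ proves the theorem.
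\end{proof}

\subsection{Intermediate estimates}

\subsubsection{Comparison with small boxes}

\begin{proposition}\label{prop:boxes}
Let $q\in\ccM$, let $B$ be a box, and let $\bA$ be bounded and measurable on $B$.
For every $r>0$,
\begin{equation}\label{eq:lower}
\lambda_1^B(\bA,q)\ge\min\Big\{\lambda_1^{B_{z,r}}(0,q):\
z\in\tfrac r2\Z^2,\ B_{z,r}\cap B\ne\emptyset\Big\}-\frac{2\pi^2}{r^2}.
\end{equation}
For all disjoint boxes $D_1,\dots,D_n\subset B$,
\begin{equation}\label{eq:upper}
\lambda_n^B(\bA,q)\le\max_{1\le j\le n}
\Big(\lambda_1^{D_j}(0,q)+(\osc_{D_j}\bA)^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
The term containing $\zeta$ in \eqref{eq:form} is a linear function of $|v|^2$,
so the usual arguments for bounded potentials apply.

If $v\in\cH_0^1(B)$, then $|v|\in\cH_0^1(B)$ and
$|\nabla|v||\le|(i\nabla+\bA)v|$ almost everywhere. This is the diamagnetic
inequality \cite[Theorem 7.21]{LL01}. Thus $\cE_{0,q}(|v|)\le\cE_{\bA,q}(v)$. It
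follows that $\lambda_1^B(\bA,q)\ge\lambda_1^B(0,q)$, and that for $\bA=0$ and
$n=1$ the minimum in \eqref{eq:minmax} is attained at a real function.

For $z\in\frac r2\Z^2$, let
$\psi_z(x)=\mathbf 1_{B_{z,r}}(x)\prod_{j=1}^2\cos(\pi(x_j-z_j)/r)$. These
functions are Lipschitz, with $\sum_z\psi_z^2=1$ and
$\sum_z|\nabla\psi_z|^2=2\pi^2/r^2$ almost everywhere. Hence
$\sum_z|\psi_zv|^2=|v|^2$ and
$\sum_z|\nabla(\psi_zv)|^2=|\nabla v|^2+2\pi^2r^{-2}|v|^2$. Since
$\psi_zv\in\cH_0^1(B_{z,r})$,
\[
\cE_{0,q}(v)+\frac{2\pi^2}{r^2}\norm{e^{-h}v}_2^2=\sum_z\cE_{0,q}(\psi_zv)
\ge\sum_z\lambda_1^{B_{z,r}}(0,q)\,\norm{e^{-h}\psi_zv}_2^2 .
\]
Only boxes that meet $B$ contribute, and \eqref{eq:lower} follows.

For \eqref{eq:upper}, take a real minimiser $v_j\in\cH_0^1(D_j)$ for
$\lambda_1^{D_j}(0,q)$ and a point $x_j\in D_j$. Put
$\tilde v_j(x)=e^{i\bA(x_j)\cdot x}v_j(x)$. Because $v_j$ is real, there is no
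cross term in
\[
|(i\nabla+\bA)\tilde v_j|^2=|i\nabla v_j+(\bA-\bA(x_j))v_j|^2
=|\nabla v_j|^2+|\bA-\bA(x_j)|^2v_j^2 .
\]
The quotient in \eqref{eq:minmax} at $\tilde v_j$ is therefore at most
$\lambda_1^{D_j}(0,q)+(\osc_{D_j}\bA)^2$. Its numerator and denominator are both
additive over functions living on disjoint boxes. It remains to take
$W=\mathrm{span}(\tilde v_1,\dots,\tilde v_n)$.
\end{proof}

\subsubsection{Adding a square-integrable potential}

For $q=(h,\zeta)\in\ccM$ and $f\in L^2(\R^2;\R)$, write $q+f=(h,\zeta+f)\in\ccM$.
The constant $\CGN$ enters through the next statement.

\begin{proposition}\label{prop:shift}
Let $M>0$ and $\eta\in(0,1)$. There are $r,R,t_0>0$ and real functions
$f_t\in C_c^\infty(\R^2)$ with $\norm{f_t}_2=t$, such that the following holds for
all $t\ge t_0$, all $q\in\ccM$ with $\norm{q}_{B_{0,1}}\le M$ and all
$f\in L^2(\R^2;\R)$.
\begin{enumerate}
\item If $\norm{f}_2\le t$, then
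$\lambda_1^{B_{0,r}}(0,q+f)\ge-\frac{1+\eta}4\CGN t^2$.
\item If $\norm{f-f_t}_\infty\le1$, then
$\lambda_1^{B_{0,R/t}}(0,q+f)\le-\frac{1-\eta}4\CGN t^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\delta\in(0,\frac14)$ so small that
\begin{equation}\label{eq:delta}
\frac{(1+\delta)^2}{(1-2\delta)(1-\delta)}<1+\eta,\qquad
\frac{(1-4\delta)(1-\delta)}{1+\delta}>1-\eta .
\end{equation}
Adding a constant to $h$ does not change the quotient in \eqref{eq:minmax}. We may
thus assume $h(0)=0$, at the price of replacing $M$ by $2M$. Then
$|h|\le2M\sqrt r$ on $B_{0,r}$ for $r\le1$. Fix $r=r(M,\delta)\le1$ such that
$|e^{-2h}-1|\le\delta$ on $B_{0,r}$. By \eqref{eq:small}, there is $K=K(M,\delta)$
such that, for all $v\in\cH_0^1(B_{0,r})$ with $\norm{v}_2=1$,
\begin{equation}\label{eq:flat}
\big|\cE_{0,q}(v)-\norm{\nabla v}_2^2\big|\le2\delta\norm{\nabla v}_2^2+K,
\qquad1-\delta\le\norm{e^{-h}v}_2^2\le1+\delta .
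\end{equation}
Note also that $\cE_{0,q+f}(v)=\cE_{0,q}(v)+\int e^{-2h}f|v|^2$.

\smallskip
\emph{Item 1.} For such $v$, the Cauchy--Schwarz inequality and \eqref{eq:GN} give
$\int|f||v|^2\le t\sqrt{\CGN}\norm{\nabla v}_2$. Hence
\begin{align*}
\cE_{0,q+f}(v)
&\ge(1-2\delta)\norm{\nabla v}_2^2-(1+\delta)t\sqrt{\CGN}\norm{\nabla v}_2-K\\
&\ge-\frac{(1+\delta)^2}{1-2\delta}\,\frac{\CGN t^2}4-K .
\end{align*}
Divide by $\norm{e^{-h}v}_2^2\ge1-\delta$. By \eqref{eq:delta}, the claim holds
for $t$ above a threshold depending only on $M$ and $\eta$.

\smallskip
\emph{Item 2.} By density, there is a real $\phi\in C_c^\infty(\R^2)$ with
$\norm{\phi}_2=1$ and
\[
c:=\norm{\phi}_4^4/\norm{\nabla\phi}_2^2\ge(1-\delta)\CGN .
\]
The dilations $\phi\mapsto s\phi(s\,\cdot)$ preserve $\norm{\phi}_2$ and $c$. We
may therefore assume $\norm{\nabla\phi}_2^2=c/4$, so that
$\norm{\phi}_4^4=c^2/4$. Choose $R$ such that $\phi$ is supported in $B_{0,R}$,
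and set
\[
v_t=t\phi(t\,\cdot),\qquad f_t=-\frac2c\,v_t^2 .
\]
Then $v_t$ is supported in $B_{0,R/t}$, and
\[
\norm{v_t}_2=1,\qquad\norm{\nabla v_t}_2^2=\frac{ct^2}4,\qquad
\norm{f_t}_2=t,\qquad\int f_tv_t^2=-\frac{ct^2}2 .
\]
For $t\ge R/r$ we may apply \eqref{eq:flat} to $v_t$. Since $f_t\le0$ and
$f\le f_t+1$,
\[
\cE_{0,q+f}(v_t)\le(1+2\delta)\frac{ct^2}4+K-(1-\delta)\frac{ct^2}2+2
=-(1-4\delta)\frac{ct^2}4+K+2 .
\]
The right-hand side is negative for large $t$. Divide by
$\norm{e^{-h}v_t}_2^2\le1+\delta$ and use \eqref{eq:delta} again.
\end{proof}

\subsubsection{Translates of a Gaussian event}

\begin{lemma}\label{lem:gauss}
Let $E,E'\subset\Omega$ be Borel sets with $\Prob(E)\ge\frac12$, and let $t>0$.
\begin{enumerate}
\item If $E+f\subset E'$ for every real $f$ with $\norm{f}_2\le t$, then
$\Prob(E')\ge1-e^{-t^2/2}$.
\item If $E+f\subset E'$ for some real $f$ with $\norm{f}_2=t$, then
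$\Prob(E')\ge\frac14e^{-t^2/2-2t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be the standard normal distribution function and $U$ the unit ball of
the Cameron--Martin space. The Gaussian isoperimetric inequality of Borell and
Sudakov--Tsirelson (\cite{Bor75}, \cite[Theorem 4.3]{Led96}) states that $E+tU$
has inner measure at least $\Phi(\Phi^{-1}(\Prob(E))+t)$. In item~1 this gives
$\Prob(E')\ge\Phi(t)\ge1-e^{-t^2/2}$.

In item~2, the Cameron--Martin formula gives
\[
\Prob(E')\ge\Prob(E+f)=\E\big[\mathbf 1_E\,e^{-\xi(f)-t^2/2}\big]
\ge e^{-2t-t^2/2}\,\Prob\big(E\cap\{\xi(f)\le2t\}\big).
\]
By Chebyshev's inequality $\Prob(\xi(f)>2t)\le\frac14$, so the last probability is
at least $\frac14$.
\end{proof}

\subsection{Proof of the tail bound}\label{sec:tail}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We work at fixed $\eps$, where everything is defined for every $\xi\in\Omega$, and
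let $\eps\to0$ at the end. Since $Q$ does not depend on the mollifier, we may
assume $\rho\ge0$. Then $\norm{\rho_\eps*f}_2\le\norm{f}_2$.

Choose $M$ with $\Prob(\norm{Q}_{B_{0,1}}<M)>\frac12$. By Lemma~\ref{lem:Q}, the
event
\[
E_\eps=\big\{\xi\in\Omega:\ \norm{Q^{(\eps)}(\xi)}_{B_{0,1}}\le M\big\}
\]
has probability at least $\frac12$ for all small $\eps$. Take $r,R,t_0$ and $f_t$
from Proposition~\ref{prop:shift}, none of which depends on $\eps$, and fix
$t\ge t_0$. For every box $B$, every $\xi\in\Omega$ and every
$f\in L^2(\R^2;\R)$,
\begin{equation}\label{eq:translate}
\Lambda_\eps^B(\xi+f)=\lambda_1^B\big(0,\,Q^{(\eps)}(\xi)+\rho_\eps*f\big).
\end{equation}
Indeed, by \eqref{eq:potential} and item~3 of Proposition~\ref{prop:operator},
both sides are the principal Dirichlet eigenvalue of
$-\Delta+\xi^{(\eps)}+\rho_\eps*f+C^{(\eps)}$ on $B$.

By \eqref{eq:translate} and item~1 of Proposition~\ref{prop:shift}, the event
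$\{\Lambda_\eps^{B_{0,r}}\ge-\frac{1+\eta}4\CGN t^2\}$ contains $E_\eps+f$
whenever $\norm{f}_2\le t$. Item~1 of Lemma~\ref{lem:gauss} yields
\eqref{eq:tail-up} with $\Lambda_\eps$ in place of $\Lambda$.

For small $\eps$ we have $\norm{\rho_\eps*f_t-f_t}_\infty\le1$. By
\eqref{eq:translate} and item~2 of Proposition~\ref{prop:shift}, the event
$\{\Lambda_\eps^{B_{0,R/t}}\le-\frac{1-\eta}4\CGN t^2\}$ then contains
$E_\eps+f_t$. Item~2 of Lemma~\ref{lem:gauss} yields \eqref{eq:tail-low} with
$\Lambda_\eps$ in place of $\Lambda$.

Finally, $\Lambda_\eps^B\to\Lambda^B$ in probability for each $B$. The estimate
\eqref{eq:tail-up} is an upper bound for an open half-line, and
\eqref{eq:tail-low} is a lower bound for a closed one. Both pass to the limit by
the portmanteau theorem.
\end{proof}

\section{Further remarks and open questions}\label{sec:outlook}

\paragraph{The tail on a fixed box.}
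Let $B$ be any box and let $\bA$ be deterministic and bounded on $B$. Combine
\eqref{eq:tail-up} with \eqref{eq:lower}, and \eqref{eq:tail-low} with
\eqref{eq:upper} for $n=1$. The error terms are bounded and $\eta$ is arbitrary,
so
\[
\lim_{x\to\infty}\frac1x\log\Prob(\lambda_1^B\le-x)=-\frac2{\CGN}.
\]
This is the exponent found in \cite{CvZ21,Hsu25}. The small-noise large deviation
principle, an intermediate result of those papers, is neither used nor reproved
here.

\paragraph{Dimension three.}
The proof of Theorem~\ref{thm:tail} uses the renormalisation only through the fact
that \eqref{eq:flat} holds with probability at least $\frac12$, uniformly in small
$\eps$. The forms constructed in dimension three in \cite{MvZ22,MO23} also consist
of a gradient term with a continuous weight and a term of lower order. We expect
the same argument to recover the asymptotics of \cite{HL23}, but we have not
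carried this out.

\paragraph{White noise magnetic field.}
It is asked in \cite{Hsu25} whether the asymptotics persist when
$\nabla\times\bA$ is itself a white noise. Then $\bA$ is a distribution and
$|\bA|^2$ has to be renormalised, so Proposition~\ref{prop:boxes} does not apply.
The present note does not answer that question.

\end{document}
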